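# The Inversion Formula for Higher Weil–Petersson Volumes in Arbitrary Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaufmann, Manin and Zagier computed the higher Weil–Petersson volumes of genus zero by inverting a power series. Their formula amounts to a rule for the tensor product of Cohomological Field Theories of rank one. We prove such a rule in arbitrary rank. It follows from a relation valid in every genus, which also gives the diagonal of $\overline M_{0,n}$ as a sum over trees with coefficients $\pm1$. In positive genus no general rule in terms of potentials exists.

## 0. Introduction

Let $\kappa_a\in H^{2a}(\overline M_{g,n})$ be the Mumford classes in the version of [AC]. The integrals of monomials in these classes are the higher Weil–Petersson volumes. Kaufmann, Manin and Zagier expressed them through cotangent classes in every genus ([KMZ], Theorem 2.2) and summed them in genus zero ([KMZ], Theorem 2.4):
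$$y=\sum_{n\ge3}\frac{x^{n-2}}{(n-2)!}\int_{\overline M_{0,n}}e^{\sum s_a\kappa_a}\iff x=\sum_{l\ge0}B_l\frac{y^{l+1}}{(l+1)!},\qquad \sum_l B_l\eta^l=e^{-\sum s_a\eta^a}.\tag{0.1}$$

The classes $\exp\sum s_a\kappa_a$ form the general normalized Cohomological Field Theory (CohFT) of rank one, and the tensor product adds the parameters $s_a$. Thus (0.1) is a rule for the potential $\Phi$ of a tensor product: invert $y=\Phi''(x)$ for each factor, multiply the series $U(\eta)=\sum B_l\eta^l$, and invert back ([KMZ], Theorem 3.4.2). The corresponding problem in arbitrary rank is posed in [KMZ], 3.4. We extend the inversion formula to that generality. No semisimplicity, identity or Euler field is assumed, and odd vectors are allowed.

For a tree level CohFT on $H$ with potential $\Phi$, let $J(x,z)=x+O(x^2)$ be the $H$-valued solution of the linear system
$$z\,\partial_a\partial_bJ=\sum_c\Phi_{ab}{}^c\,\partial_cJ,\qquad J=\sum_{n\ge1}\frac{z^{1-n}}{n!}J_n(x,\dots,x).\tag{0.2}$$
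Given $r$ theories, multiply their series coefficient by coefficient:
$$K(t,z)=\sum_{n\ge1}\frac{z^{1-n}}{n!}\,(J^1_n\otimes\dots\otimes J^r_n)(t,\dots,t),\qquad t\in H^1\otimes\dots\otimes H^r .$$
Let $[\ ]_+$ discard the negative powers of $z$, and let $\operatorname{res}$ denote the coefficient of $z^{-1}$. Our main result, Theorem 2.4, says that the potential of the tensor product is given by
$$x=[K(t,z)]_+\quad\Longrightarrow\quad\nabla\Phi(x)=\operatorname{res}K(t,z),\tag{0.3}$$
where the equation on the left is solved for $t$ as a power series in $x$ and $z$.

Theorem 3.2 then describes the whole semigroup of theories. They correspond bijectively to certain cosets in a group of formal substitutions, and the tensor product is the coefficientwise product of arbitrary representatives. In rank one these cosets are labelled by $U(\eta)$, and we recover (0.1).

There is also a closed formula. Let $\tau$ be a rooted tree with $n$ leaves and with $n_v\geq2$ inputs at each vertex $v$. Let $[\tau,a]$ be the class of its stratum in $\overline M_{0,n+1}$, decorated at the output of each $v$ by the $a(v)$-th power of the cotangent class. By Theorem 2.2, the diagonal is
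$$[\Delta]=\sum_{\tau,a,b}(-1)^{|E_\tau|}\,[\tau,a]\times[\tau,b].\tag{0.4}$$
Here $E_\tau$ is the set of inner edges. The numbers $n_v-3-a(v)-b(v)$ must have sum $-1$ over the whole tree and a nonnegative sum over every proper branch.

Both formulas come from Theorem 1.2.1, which holds in every genus and contains Theorem 2.2 of [KMZ]. As a rule for potentials, however, (0.3) cannot be extended: for every $g\ge1$, the correlators of the factors fail in general to determine the genus $g$ potential of the product.

Formula (0.1) has been extended to all genera in [MZ], to Gromov–Witten theory twisted by kappa classes in [KK], and to $K$-theory in [Gi2]. In each of these extensions the twisting factor has rank one. Semisimple factors can be treated by Teleman's classification [T]. For general factors, the closest earlier work is by Kaufmann [Ka1], [Ka2], following [KMK]. He obtained a Künneth formula by inverting the intersection matrix of $\overline M_{0,n}$ for each $n$, and studied identities, Euler fields and convergence. Formula (0.4) removes the matrix inversion, and (0.3) sums the result over $n$.

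Several ideas below are borrowed.

- For one factor, Theorem 1.2.1 is a form of the wall-crossing relations of Alexeev–Guy [AG] and Bayer–Manin [BM].
- The truncation in (0.3) is familiar from mirror theorems [CFK], [Z].
- The operator used in 3.2.1 is of the kind used in Givental's reconstruction theorem [Gi1]. Together with [Ka2], his method offers another approach to (0.3) for theories with flat identity.
- The factorization of formal substitutions in 2.3 is that of Connes and Kreimer [CK], and the cancellation that proves (0.4) is the usual one for forest formulas.

In §1 we prove the relation in arbitrary genus. In §2 we derive the closed formula and the inversion formula. In §3 we describe the semigroup of theories, recover (0.1), and give an application to Batalin–Vilkovisky algebras. The appendix contains the counterexamples in positive genus.

## §1. A recursive relation for products of cohomology classes

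**1.1. Notation.** Moduli spaces are complex stacks, and cohomology has coefficients in a field $k$ of characteristic zero. Fix $g,m\ge0$. For a finite set $I$, let $X_I$ be the space of stable genus $g$ curves with $m$ marked points and further marked points labelled by $I$. For $|B|\ge2$ put $M_B=\overline M_{0,B\sqcup\{0\}}$, and let $h_B$ be its cotangent class at $0$. For a family $(d_i)$ we write $d(B)=\sum_{i\in B}d_i$.

Choose weights $w_i\in(0,1]$, $i\in I$, with $2g-2+m+w(I)>0$, and give weight $1$ to the first $m$ points. Call $S\subset I$ *small* if $w(S)\le1$. Hassett's space $X_w$ [H] is smooth and proper. It parametrizes curves on which the points of a small set may coincide, and it depends only on the collection of small sets. Let $\rho_w:X_I\to X_w$ be the reduction map. On each space, $\psi_i$ denotes the cotangent class of its own universal curve at the point $i$.

A partition $P$ of $I$ into small blocks defines a gluing map
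$$\xi_P:\ X_P\times\prod_{B\in P,\ |B|\ge2}M_B\longrightarrow X_I .$$
The composite $\rho_w\xi_P$ factors through the projection $\mathrm{pr}$ to $X_P$, giving a map $\rho_P:X_P\to X_w$. For $\alpha\in H^*(X_I)$ put
$$\alpha_P=\mathrm{pr}_*\Bigl(\xi_P^*\alpha\cdot\prod_{|B|\ge2}\frac{z_B^{|B|-1}}{z_B-h_B}\Bigr)\in H^*(X_P)[\,z_B:B\in P\,].\tag{1.1}$$
This is a polynomial because $h_B^{|B|-1}=0$. In several variables, $[\ ]_+$ discards every monomial with a negative exponent. In one variable we put $[A]_-=A-[A]_+$.

**1.2. The relation.** The following theorem measures the failure of $\rho_{w*}$ to be multiplicative.

**1.2.1. Theorem.** *For any $r\geq1$, any $\alpha^1,\dots,\alpha^r\in H^*(X_I)$ and any integers $d_i\ge0$,*
$$\prod_{i\in I}(-\psi_i)^{d_i}\prod_{j=1}^r\rho_{w*}\alpha^j=\sum_P\rho_{P*}W_P,\tag{1.2}$$
*where $P$ runs over the partitions of $I$ into small blocks and*
$$W_P=\Bigl[\prod_{B\in P}z_B^{\,d(B)+1-|B|}\prod_{j=1}^r\alpha^j_P\Bigr]_+\Big|_{z_B=-\psi_B}\in H^*(X_P).\tag{1.3}$$

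For the partition into singletons, $W_P=\prod(-\psi_i)^{d_i}\,\alpha^1\cdots\alpha^r$. All other terms involve fewer points.

**1.2.2. A particular case.** Let $2g-2+m>0$ and let all subsets be small. Take $r=1$, $\alpha^1=1$ and $d_i=a_i+1$. Then $\alpha^1_P=1$. The space $X_w$ maps birationally to the $I$-th fibre power of the universal curve $\overline M_{g,m+1}\to\overline M_{g,m}$, and $\psi_i$ is pulled back from the $i$-th factor. Pushing (1.2) down to $\overline M_{g,m}$ by the forgetful maps $\pi$ gives
$$\prod_{i\in I}\kappa_{a_i}=\sum_P(-1)^{|I|-|P|}\,\pi_*\prod_{B\in P}\psi_B^{\,a(B)+1}.$$
This is Theorem 2.2 of [KMZ].

**1.2.3. Genus zero.** Take $g=0$, $m=1$, $|I|=n\ge2$ and $w_i=1/(n-1)$. Then $X_I=M_I$, and the small sets are the proper subsets. The map $\rho_w$ is Kapranov's map to $X_w=\mathbb P^{n-2}$ ([H], 6.2). The hyperplane class $h$ is the cotangent class at $0$, so $\rho_P^*h=h_P$. Moreover $\psi_i=-h$ on $X_w$, since $0$ and $i$ are disjoint sections of a $\mathbb P^1$-bundle.

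For $\alpha\in H^*(M_I)$ define
$$\mu(\alpha)=z^{n-1}\int_{M_I}\frac{\alpha}{z-h_I}\in k[z].$$
Every polynomial $A$ satisfies $\int_{\mathbb P^{n-2}}A(h)/(z-h)=[z^{1-n}A(z)]_-$. In particular, $\rho_{w*}\alpha$ is the value of $\mu(\alpha)$ at $z=h$. Dividing (1.2) by $z-h$ and integrating, we obtain
$$\Bigl[z^{\,d(I)+1-n}\prod_j\mu(\alpha^j)\Bigr]_-=\sum_{|P|\ge2}\int_{M_P}\frac{W_P}{z-h_P}.\tag{1.4}$$

**1.3. One blow-up.** Let $f:\widetilde X\to X$ be the blow-up of a smooth proper Deligne–Mumford stack along a smooth substack $\iota:Z\to X$ of codimension $c\ge1$. Suppose that the exceptional divisor $\epsilon:E\to\widetilde X$ is $Z\times\mathbb P^{c-1}$, with normal class $z_0-h$, where $z_0\in H^2(Z)$.

Consider the ring of pairs $(a,A)$ with $a\in H^*(X)$, $A\in H^*(Z)[z]$ and $A(z_0)=\iota^*a$. Put
$$Q_A(z)=\frac{A(z)-A(z_0)}{z_0-z},\qquad\theta(a,A)=f^*a+\epsilon_*Q_A(h).$$

**1.3.1. Lemma.**

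a) *The map $\theta$ is a ring homomorphism, and $\epsilon^*\theta(a,A)=A(h)$.*

b) *We have $f_*\theta(a,A)=a-\iota_*\bigl([z^{-c}A]_+\big|_{z=z_0}\bigr)$.*

c) *Every $\beta\in H^*(\widetilde X)$ equals $\theta(f_*\beta,A)$, where $A$ is the polynomial of degree less than $c$ with $A(h)=\epsilon^*\beta$.*

**Proof.** The formula for $\epsilon^*\theta$ holds because $\epsilon^*\epsilon_*$ is multiplication by $z_0-h$. The projection formula then gives
$$\theta(a,A)\,\theta(b,B)=f^*(ab)+\epsilon_*\bigl(A(z_0)Q_B(h)+Q_A(h)B(h)\bigr)=\theta(ab,AB).$$

Integration over $\mathbb P^{c-1}$ extracts the coefficient of $h^{c-1}$. For $A=\sum A_lz^l$, this coefficient in $Q_A(h)$ is $-\sum_{l\ge c}A_lz_0^{l-c}$. This proves b).

By the usual description of the cohomology of a blow-up, $\beta=f^*a+\epsilon_*Q(h)$ with $\deg Q\le c-2$. Hence $\beta=\theta(a,A)$ for $A=\iota^*a+(z_0-z)Q$. Since $\deg A<c$, part b) gives $a=f_*\beta$, and part a) identifies $A$. Q.E.D.

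**1.4. Proof of Theorem 1.2.1.** We use induction on $|I|$ and, for fixed $I$, on the number of small sets. If no small set has more than one element, then $X_w=X_I$ and there is nothing to prove.

Otherwise, lower the weights slightly and generically, without changing the small sets, and move them along the segment towards $(1,\dots,1)$. The small sets with at least two elements cease to be small one at a time. Let $S$ be the first. We may assume that $w(S)=1$, and that nearby weights $w^+$ have the same small sets as $w$ except $S$.

Put $c=|S|-1$ and $I'=(I\setminus S)\sqcup\{*\}$. Let $w'$ agree with $w$ on $I\setminus S$, with $w'_*=1$. We use the following standard facts ([H], §4; [AG]).

- The reduction $f:X_{w^+}\to X_w$ is the blow-up of the locus $Z\cong X_{w'}$ where the points of $S$ coincide.
- The exceptional divisor $E=Z\times\mathbb P^{c-1}$ consists of the curves with a rational tail marked by $S$. Its normal class is $-\psi_*-h$.
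- We have $f^*\psi_i=\psi_i-[E]$ for $i\in S$, and $f^*\psi_i=\psi_i$ for $i\notin S$.

Apply Lemma 1.3.1 with $z_0=-\psi_*$. The class $-\psi_i$ on $X_{w^+}$ is $\theta(-\psi_i,z)$ if $i\in S$, and $\theta(-\psi_i,-\psi_i)$ otherwise. By part c),
$$\rho_{w^+*}\alpha^j=\theta(\rho_{w*}\alpha^j,A^j),\qquad\deg A^j<c.$$

We identify $A^j$. The scheme-theoretic preimage of $E$ in $X_I$ is the smooth divisor $X_{I'}\times M_S$, since the reduction does not change a neighbourhood of the corresponding node. This divisor maps to $E$ by the product of $\rho_{w'}$ and Kapranov's map. Base change and the description of Kapranov's push-forward in 1.2.3 give
$$A^j=\rho_{w'*}\,\alpha^j_{P_S}\big|_{z_S=z},$$
where $P_S$ is the partition whose only nontrivial block is $S$.

Let $L(w)$ denote the left-hand side of (1.2). Parts a) and b) of the lemma yield
$$L(w)=f_*L(w^+)+\iota_*\Bigl(\prod_{i\notin S}(-\psi_i)^{d_i}\Bigl[z_S^{\,d(S)-c}\prod_j\rho_{w'*}\alpha^j_{P_S}\Bigr]_+\Big|_{z_S=-\psi_*}\Bigr).\tag{1.5}$$
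By induction, the first term is the sum of $\rho_{P*}W_P$ over the partitions that do not have $S$ as a block.

In the second term, expand in powers of $z_S$ and apply the theorem for $I'$ to each summand. Since $w'_*=1$, every partition $P'$ of $I'$ into small blocks has $\{*\}$ as a block. These partitions therefore correspond to the partitions $P$ of $I$ into small blocks with $S\in P$. Under this correspondence, $(\alpha^j_{P_S})_{P'}=\alpha^j_P$ and $\iota\rho_{P'}=\rho_P$. So the second term supplies the remaining summands of (1.2). Q.E.D.

## §2. A closed formula and the inversion formula

**2.1. Notation.** Let $\tau$ be a rooted tree with set of leaves $I$, in which every vertex $v$ has $n_v\ge2$ inputs. Its closed stratum is $\xi_\tau:\prod_v\overline M_{0,n_v+1}\to M_I$. Let $h_v$ be the cotangent class at the output of $v$. For a function $a:V_\tau\to\mathbb Z_{\geq0}$ put
$$[\tau,a]=\xi_{\tau*}\prod_vh_v^{a(v)}.$$
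Write $u\le v$ if $v$ lies on the path from $u$ to the root vertex, ends included. Given $r$ functions $a^1,\dots,a^r$, put
$$e(v)=\sum_{u\le v}\Bigl((r-1)(n_u-2)-1-\sum_ja^j(u)\Bigr).\tag{2.1}$$
Call $(\tau,a^1,\dots,a^r)$ *admissible* if $e=-1$ at the root vertex and $e\ge0$ at all other vertices.

**2.2. Theorem.** *For any $\alpha^1,\dots,\alpha^r\in H^*(M_I)$,*
$$\int_{M_I}\alpha^1\cdots\alpha^r=\sum_{\text{admissible}}(-1)^{|E_\tau|}\prod_{j=1}^r\int_{M_I}\alpha^j\,[\tau,a^j].\tag{2.2}$$
*Equivalently, the small diagonal of $M_I^{\,r}$ has class $\sum(-1)^{|E_\tau|}[\tau,a^1]\times\dots\times[\tau,a^r]$.*

The second statement holds over $\mathbb Z$, because the cohomology has no torsion. For $r=2$ it is (0.4).

**Example.** Let $r=2$ and $|I|=4$, and let $D_S$ be the divisor with a tail marked by $S$. With $h=h_I$ we get
$$[\Delta]=h^2\times1+h\times h+1\times h^2-\sum_{|S|=3}D_S\times D_S,$$
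the diagonal of the plane blown up in four points.

**Proof of Theorem 2.2.** By a *forest* $\phi$ we mean the following data:

- a partition $P$ of $I$ with $|P|\ge2$;
- a rooted tree on each block with at least two elements, whose root vertex we call a *top vertex*;
- functions $a^1,\dots,a^r$ on the set $V_\phi$ of all vertices, with $e\ge0$ everywhere.

Let $d_B$ be the value of $e$ at the top vertex of the block $B$, with $d_B=0$ for a singleton. Define $\alpha^j_\phi\in H^*(M_P)$ by restricting $\alpha^j$ to $M_P\times\prod_v\overline M_{0,n_v+1}$, multiplying by $\prod h_v^{a^j(v)}$, and integrating over the second factor. Put
$$T(\phi)=\int_{M_P}\prod_B(-\psi_B)^{d_B}\prod_j\alpha^j_\phi .$$
The forest without vertices gives the left-hand side of (2.2).

The summand of (2.1) is the exponent of $z$ that accompanies $\prod_j(h^{(j)})^{a^j(u)}$ in the expansion of
$$z^{1-n_u}\prod_j\frac{z^{n_u-1}}{z-h^{(j)}}.$$
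Deleting the root vertex of an admissible tree leaves a forest with $|V_\phi|=|E_\tau|$. Summing first over the exponents at the root, we find that the right-hand side of (2.2) equals
$$\sum_\phi(-1)^{|V_\phi|}\operatorname{res}\Bigl(z^{\,d(P)+1-|P|}\prod_j\mu(\alpha^j_\phi)\Bigr).$$

Apply (1.4) to the set $P$. The residue becomes $\sum T(\phi')$, where $\phi'$ runs over the forests obtained from $\phi$ by joining some disjoint groups of blocks under new top vertices. The truncation in (1.3) is precisely the condition $e\ge0$ at the new vertices.

Conversely, for a given $\phi'$, the possible $\phi$ are obtained by deleting an arbitrary subset of its top vertices. If $\phi'$ has $p$ top vertices, the total coefficient of $T(\phi')$ is therefore $\pm(1-1)^p$. Only the forest without vertices survives, with coefficient $1$. Q.E.D.

**2.3. Theories and their series.** Let $H$ be a finite-dimensional superspace over $k$, and let $x=\sum x^ae_a$ be its general even element. Signs follow the Koszul rule and are omitted.

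The metric plays no role, so we dispense with it. A *theory* $\mathcal A$ on $H$ is a family of even $\mathbb S_n$-covariant maps
$$\Omega_n:H^{\otimes n}\to H^*(\overline M_{0,n+1})\otimes H,\qquad n\ge2,$$
such that the restriction of $\Omega_I$ to a boundary divisor $M_{I'}\times M_S$ is obtained by inserting $\Omega_S$ into the slot $*$ of $\Omega_{I'}$. The tensor product of theories is defined by the cup product. The *vector potential* is
$$F(x)=\sum_{n\ge2}\frac1{n!}\int\Omega_n(x^{\otimes n}).$$
The map $\mathcal A\mapsto F$ is a bijection onto the even series $F=O(x^2)$ for which the product $e_a\circ e_b=\partial_a\partial_bF$ is associative ([KM], [G]; see [LM] for this form).

A CohFT in the sense of [KMZ], 3.1, becomes a theory when the index at the point $0$ is raised. This respects tensor products, and $F=\nabla\Phi$.

Let $\mathcal G$ be the group, under substitution in $x$, of the series
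$$K(x,z)=\sum_{n\ge1}\frac{z^{1-n}}{n!}K_n(x,\dots,x),$$
where the maps $K_n:S^nH\to H((z))$ are even and $K_1=\mathrm{id}$. Let $\mathcal G_+$ and $\mathcal G_-$ be the subgroups in which $K-x$ contains only nonnegative, respectively only negative, powers of $z$.

For each $K$ there is a unique $\varphi\in\mathcal G_+$ with $K\circ\varphi\in\mathcal G_-$. Indeed, this condition reads
$$\varphi=x-\sum_{n\ge2}\frac1{n!}\bigl[z^{1-n}K_n(\varphi,\dots,\varphi)\bigr]_+,\tag{2.3}$$
and it determines $\varphi$ order by order in $x$. For series on $H'$ and $H''$, define a series on $H'\otimes H''$ by
$$(K'\star K'')_n=K'_n\otimes K''_n.$$

To a theory we attach the series
$$J_{\mathcal A}=x+\sum_{n\ge2}\frac1{n!}\int_{\overline M_{0,n+1}}\frac{\Omega_n(x^{\otimes n})}{z-\psi_0}\in\mathcal G_- .$$
Thus $J_n=\mu(\Omega_n)$ for $n\geq2$, and $\operatorname{res}J_{\mathcal A}=F$. The standard relation $\psi_0=\sum D_S$, with the sum over the proper subsets $S\subset I$ containing two given points, gives
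$$z\,\partial_a\partial_bJ_{\mathcal A}=\sum_c\partial_a\partial_bF^c\,\partial_cJ_{\mathcal A}.\tag{2.4}$$
This system has only one solution of the form $x+O(x^2)$. So $J_{\mathcal A}$ is the series (0.2), and it is computed from the potential alone.

**2.4. Theorem.** *Let $\mathcal A=\mathcal A^1\otimes\dots\otimes\mathcal A^r$ and $K=J_{\mathcal A^1}\star\dots\star J_{\mathcal A^r}$. Let $\varphi$ be the solution of (2.3). Then*
$$J_{\mathcal A}=K\circ\varphi,\qquad\text{and hence}\qquad F(x)=\operatorname{res}K(\varphi(x,z),z).\tag{2.5}$$
*More generally, let $t(z)=\sum_{d\ge0}t_dz^d$ have formal even coefficients in $H=H^1\otimes\dots\otimes H^r$, and put $\mathbf x(z)=[K(t(z),z)]_+$. Then*
$$[K(t(z),z)]_-=\sum_{n\ge2}\frac1{n!}\int_{\overline M_{0,n+1}}\frac{\Omega_n\bigl(\mathbf x(-\psi_1),\dots,\mathbf x(-\psi_n)\bigr)}{z-\psi_0}.\tag{2.6}$$

**Proof.** Apply (1.4) to the components of $\alpha^j=\Omega^j_I$. By the gluing axiom and (1.1),
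$$\alpha^j_P=\Omega^j_P\circ\bigotimes_{B\in P}J^j_{|B|}(z_B),\qquad\text{so}\qquad\prod_j\alpha^j_P=\Omega_P\circ\bigotimes_{B\in P}K_{|B|}(z_B).\tag{2.7}$$
Evaluate on $t_{d_1}\otimes\dots\otimes t_{d_n}$ and sum over all $d_i$. The left-hand side of (1.4) becomes $[z^{1-n}K_n(t(z),\dots,t(z))]_-$. On the right-hand side, the block $B$ feeds into $\Omega_P$ the vector
$$\bigl[z^{1-|B|}K_{|B|}(t(z),\dots,t(z))\bigr]_+\Big|_{z=-\psi_B}.$$

Now divide by $n!$ and sum over $n$. By the composition rule for exponential generating series, the partitions with $p$ blocks add up to the term of (2.6) with $p$ arguments. This proves (2.6). For $t=\varphi(x,z)$ we have $\mathbf x=x$, and (2.6) becomes (2.5). Q.E.D.

**2.4.1. Example.** In rank one let $\Phi=\sum C_nx^n/n!$ with $C_3=1$. Then $\partial_xJ=e^{\Phi''/z}$, so $J_1=J_2=1$ and
$$J_3=1+C_4z,\quad J_4=1+3C_4z+C_5z^2,\quad J_5=1+6C_4z+(3C_4^2+4C_5)z^2+C_6z^3.$$
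For two factors, (2.3) gives
$$\varphi=x-C_4'C_4''\,\frac{x^3}6-(3C_4'C_5''+3C_5'C_4''+C_5'C_5''z)\frac{x^4}{24}+\cdots.$$
From (2.5) we get $C_4=C_4'+C_4''$, $C_5=C_5'+5C_4'C_4''+C_5''$ and
$$C_6=C_6'+(8{C_4'}^2+9C_5')C_4''+C_4'(8{C_4''}^2+9C_5'')+C_6''.$$
These values agree with the table of volumes in [KMZ], 3.5. (The factors $9$ are missing from the formula for $C_6$ in the arXiv version of that section.)

**2.4.2. Remark.** For fixed $r$ and $\dim H$, formulas (2.3)–(2.5) give the potential to order $n$ in a number of arithmetic operations polynomial in $n$. By contrast, the size of the intersection matrix of $\overline M_{0,n}$ grows factorially.

**2.5. Arbitrary genus.** The same substitution $\varphi$ serves in all genera. Suppose that each $\mathcal A^j$ is the tree level part of a CohFT $(\Omega^j_{g,n})$ in the sense of [KM], and let $(\Omega_{g,n})$ be their tensor product. Let $2g-2+m>0$. Put $\overline\Omega{}^j_{g,m|n}=\rho_{w*}\Omega^j_{g,m+n}$, where $w$ makes all subsets of the last $n$ points small.

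**2.5.1. Corollary.** *For $\gamma\in H^{\otimes m}$, the following identity holds in $H^*(\overline M_{g,m})[[x]]$:*
$$\sum_n\frac1{n!}\,\pi_*\Omega_{g,m+n}(\gamma\otimes x^{\otimes n})=\sum_n\frac1{n!}\,\pi_*\Bigl(\bigotimes_j\overline\Omega{}^j_{g,m|n}\Bigr)\Bigl(\gamma\otimes\bigotimes_{i=1}^n\varphi(x,-\psi_i)\Bigr).$$

**Proof.** Formula (2.7) uses only the gluing of rational tails, so it remains valid. Push (1.2) down to $\overline M_{g,m}$ and sum as in the proof of Theorem 2.4, with $t=\varphi(x,z)$. Q.E.D.

## §3. The semigroup of Cohomological Field Theories

Theorem 3.4.2 of [KMZ] identifies the normalized theories of rank one with a set of power series, in such a way that the tensor product becomes multiplication. We now give the corresponding statement in arbitrary rank.

**3.1. Definition.** A series $K\in\mathcal G$ is *tame* if the $k[[z,x]]$-module spanned by the derivatives $\partial_aK$ is stable under the operators $z\partial_b$.

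By the chain rule, this property depends only on the coset $K\mathcal G_+$.

**3.2. Theorem.**

a) *The map $\mathcal A\mapsto J_{\mathcal A}\,\mathcal G_+$ is a bijection between the theories on $H$ and the cosets of tame series.*

b) *If $K'\in J_{\mathcal A'}\mathcal G_+$ and $K''\in J_{\mathcal A''}\mathcal G_+$, then $K'\star K''\in J_{\mathcal A'\otimes\mathcal A''}\,\mathcal G_+$.*

Part b) needs one algebraic lemma in addition to Theorem 2.4.

**3.2.1. Lemma.** *If $K'$ and $K''$ are tame, the coset of $K=K'\star K''$ depends only on their cosets.*

**Proof.** Let $t^{ab}$ be the coordinates on $H'\otimes H''$. For a series $f(x',x'')$ put
$$\mathcal Df=\exp\Bigl(z\sum t^{ab}\partial'_a\partial''_b\Bigr)f\,\Big|_{x'=x''=0}.$$
Comparing coefficients gives
$$K=z^{-1}\mathcal D(K'\otimes K''),\qquad\partial_{ab}K=\mathcal D(\partial'_aK'\otimes\partial''_bK''),\tag{3.1}$$
where $\partial_{ab}=\partial/\partial t^{ab}$. We also have
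$$\mathcal D(x'^af)=\sum_bt^{ab}\,\mathcal D(z\partial''_bf),\qquad\mathcal D(x''^bf)=\sum_at^{ab}\,\mathcal D(z\partial'_af).\tag{3.2}$$

Let $N$ be the $k[[z,x',x'']]$-module spanned by the $\partial'_aK'\otimes\partial''_bK''$. By tameness it is stable under $z\partial'_a$ and $z\partial''_b$. Split each coefficient of an element of $N$ into its value at $x'=x''=0$ and a combination of the coordinates. Then (3.1) and (3.2) show that
$$\mathcal DN\subset\sum k[[z]]\,\partial_{ab}K+\sum t^{ab}\,\mathcal DN.$$
Iteration of this inclusion converges $t$-adically, and gives
$$\mathcal DN\subset\sum k[[z,t]]\,\partial_{ab}K.\tag{3.3}$$

By symmetry it suffices to replace $K'$ by $K'\circ\chi$ with $\chi\in\mathcal G_+$. Work over $k[s]$, and put
$$K'_s=K'\circ\bigl(x'+s(\chi-x')\bigr),\qquad K_s=K'_s\star K''.$$
The series $K'_s$ is tame, so the preceding argument applies to it; let $N_s$ be the corresponding module. We have $\partial_sK'_s=\sum v^c\,\partial'_cK'_s$, where the $v^c$ have no pole in $z$ and vanish at $x'=0$. By (3.2),
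$$\partial_sK_s=z^{-1}\mathcal D\Bigl(\sum_cv^c\,\partial'_cK'_s\otimes K''\Bigr)\in\sum t^{ab}\,\mathcal DN_s.$$

By (3.3), it follows that $\partial_sK_s=\sum q_s^{ab}\,\partial_{ab}K_s$, where the vector field $q_s$ has no pole in $z$. Also $q_s=O(t^2)$, because $\partial_sK_s=O(t^2)$. Solve
$$\partial_s\zeta_s=-q_s(\zeta_s),\qquad\zeta_0=t,$$
order by order in $t$. The solution lies in $\mathcal G_+$ and has coefficients in $k[s][[z]]$. The series $K_s\circ\zeta_s$ does not depend on $s$, so $K_1\circ\zeta_1=K_0$. Q.E.D.

**3.2.2. Proof of Theorem 3.2.** Each coset contains exactly one element of $\mathcal G_-$. The series $J_{\mathcal A}$ is tame by (2.4). It determines $F$, and hence $\mathcal A$.

Conversely, let $J=x+F/z+\cdots$ be a tame element of $\mathcal G_-$, with Jacobian matrix $S$. The matrices $C_a=zS^{-1}\partial_aS$ contain no positive powers of $z$, because $J\in\mathcal G_-$. They contain no negative powers, because $J$ is tame. Hence they are independent of $z$, and letting $z\to\infty$ gives $C_ae_b=\partial_a\partial_bF$.

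The expression $z^2\partial_a\partial_bS=S(C_aC_b+z\partial_aC_b)$ is symmetric in $a,b$, so the $C_a$ commute. This is associativity. Thus $F$ is the vector potential of a theory $\mathcal A$, and $J=J_{\mathcal A}$ by the uniqueness in (2.4). This proves a).

Part b) follows from Lemma 3.2.1 and Theorem 2.4. Q.E.D.

**3.3. Rank one and the higher Weil–Petersson volumes.** For $u\in1+zk[[z]]$ put
$$K_u=zu\,\bigl(e^{x/(zu)}-1\bigr).$$
Then $(K_u)_n=u^{1-n}$, so $K_{u'}\star K_{u''}=K_{u'u''}$.

Let $\mathcal A$ have rank one, with $y=\Phi''(x)=x+\cdots$. Write the inverse series as $x(y)=\sum B_ly^{l+1}/(l+1)!$, and put $U_{\mathcal A}(\eta)=\sum B_l\eta^l$. Associativity is automatic in rank one, so each $U\in1+\eta k[[\eta]]$ comes from exactly one such theory.

The series $v=\sum_l(-z)^lx^{(l+1)}(y)$ satisfies $v+z\partial_yv=x'(y)$. Its value at $y=0$ is $u=U_{\mathcal A}(-z)$. Therefore
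$$J_{\mathcal A}=\int_0^xe^{y/z}\,dx=ze^{y/z}v-zu=K_u\circ\chi,\qquad\chi=u\bigl(y+z\log(v/u)\bigr)\in\mathcal G_+.$$
So $K_u$ represents the coset of $\mathcal A$, and Theorem 3.2 gives
$$U_{\mathcal A'\otimes\mathcal A''}=U_{\mathcal A'}U_{\mathcal A''}.$$

For the theories $\exp\sum s_a\kappa_a$ of [KMK], the coefficients of $\log U$ are therefore additive polynomials in the $s_a$, hence linear. Since $\int_{\overline M_{0,a+3}}\kappa_a=1$, we have $B_a=-s_a$ to first order. Thus $U=\exp(-\sum s_a\eta^a)$. This proves (0.1), and shows that Theorems 2.4 and 3.4.2 of [KMZ] are the rank one case of Theorem 3.2.

**3.4. Batalin–Vilkovisky algebras.** Let $(\mathcal B,d,\Delta)$ be a differential Batalin–Vilkovisky algebra. Suppose that the cohomology of $(\mathcal B[[z]],d+z\Delta)$ is identified with $H[[z]]$.

Say that $\mathcal B$ *represents* a theory $\mathcal A$ on $H$ if there is an even $\Gamma\in\mathcal B[[z,x]]$, vanishing at $x=0$, such that $z(e^{\Gamma/z}-1)$ is closed and has class $J_{\mathcal A}$. This is the construction of Barannikov and Kontsevich [BK], in the form given in [B]. It is natural to expect it to respect tensor products (cf. [M]).

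**3.4.1. Corollary.** *If $\mathcal B'$ and $\mathcal B''$ represent $\mathcal A'$ and $\mathcal A''$, then $\mathcal B'\otimes\mathcal B''$ represents $\mathcal A'\otimes\mathcal A''$.*

**Proof.** Products of cocycles identify the cohomology of $(\mathcal B'\otimes\mathcal B'')[[z]]$ with $(H'\otimes H'')[[z]]$. This holds modulo $z$ by the Künneth formula, and hence holds by completeness.

The series $\mathcal D(e^{\Gamma'/z}\otimes e^{\Gamma''/z})$ is closed. Its logarithm is a sum over connected graphs, with a factor $z$ for each edge and a factor $z^{-1}$ for each vertex. So it equals $e^{\Gamma/z}$, where $\Gamma(t,z)$ has no pole in $z$. By (3.1), the class of $z(e^{\Gamma/z}-1)$ is $J_{\mathcal A'}\star J_{\mathcal A''}$. It remains to substitute $t=\varphi(x,z)$ and apply Theorem 2.4. Q.E.D.

## Appendix

Corollary 2.5.1 is stated in terms of cohomology classes. We show that they cannot in general be replaced by potentials. The construction follows the idea of [PZ] of using classes that vanish on the boundary. As before, no identity axiom is imposed.

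**Proposition.** *For every $g\ge1$ there are two CohFT's over $\mathbb C$ such that all their correlators $\int\Omega_{g',n'}(\gamma)\prod\psi_i^{d_i}$ vanish, in all genera, while the genus $g$ potential of their tensor product is not zero.*

The zero theories on the same spaces have the same correlators, and their tensor product is zero. So no general rule for the genus $g$ potential exists.

**Proof.** For some $n\ge1$, the stack $\overline M_{g,n}$ carries a nonzero holomorphic form $\alpha$ of top degree $d=3g-3+n$.

For $g=1$ take $n=11$ and the form defined by the cusp form of weight $12$. For $g\ge2$, let $\mathbb E$ be the Hodge bundle. The canonical bundle of $\overline M_{g,n}$ pushes forward to $K_{\overline M_g}\otimes\mathbb E^{\otimes n}$. For $n=gl$ this has the direct summand $K_{\overline M_g}\otimes(\det\mathbb E)^l$. The summand has a nonzero section for all sufficiently large and divisible $l$, because $\det\mathbb E$ is big and the generic stabilizer acts trivially on both factors.

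Let $H$ have a hyperbolic basis $e_1,\dots,e_n,f_1,\dots,f_n$. Give $e_1$ and $f_1$ the parity of $d$, and let the other basis vectors be even. Put $\Omega^\alpha_{g,n}(e_1\otimes\dots\otimes e_n)=\alpha$ and extend by $\mathbb S_n$-covariance. Let all other values on basis vectors be zero, in all genera.

Both sides of every gluing axiom vanish. Indeed, $\alpha$ restricts to zero on each boundary divisor for reasons of dimension, and every term of the inverse metric contains some $f_i$. So $\Omega^\alpha$ is a CohFT. Its correlators vanish because $\alpha$ has Hodge type $(d,0)$ with $d>0$. The same holds for $\Omega^{\bar\alpha}$.

However, the genus $g$ correlator of $\Omega^\alpha\otimes\Omega^{\bar\alpha}$ at the vectors $e_i\otimes e_i$ is $\pm\int\alpha\wedge\bar\alpha\ne0$. Q.E.D.

For $g\ge3$ the generic stabilizer is trivial, and the argument also works with $n=gl+1$. We can then make $d$ even and $H$ purely even. For purely even $H$ and $g=1,2$, we prove neither a closed formula nor its impossibility. In genus one some rule must exist in that case, since the even cohomology of $\overline M_{1,n}$ is spanned by strata classes [P].
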